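\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\CP}{\mathbb{CP}}

\title[Algebraic curves minimize genus]{A short proof that algebraic curves\\ of positive square minimize genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kronheimer proved that a smooth algebraic curve of positive self-intersection has the least genus in its homology class, if the ambient surface is simply connected and satisfies a condition on its Donaldson polynomials. We give a short, self-contained proof which does not need the last condition. It uses the Seiberg--Witten equations but not the invariants. In place of blowing up and stretching a neck, it uses one explicit metric: the Fubini--Study metric, with the line at infinity replaced by the embedded surface.
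\end{abstract}

\maketitle

\section{Introduction}

A two-dimensional homology class in a smooth $4$-manifold has many embedded representatives, and by adding handles one can make their genus as large as one likes. The difficulty is to bound the genus from below. When the manifold is an algebraic surface and the class contains a smooth curve, the generalized Thom conjecture predicts that the curve cannot be improved on. In 1993 Kronheimer announced the following case of it. Here algebraic surfaces are projective and curves are connected.

\begin{theorem}[{\cite[Theorem 2]{K1}}]\label{thm:K}
Let $C$ be a smooth algebraic curve in a smooth algebraic surface $X$. Suppose that
\begin{enumerate}
\item[(a)] $X$ is simply connected;
\item[(b)] $C\cdot C>0$;
\item[(c)] for some class $\Omega$ dual to a holomorphic $2$-form, the Donaldson polynomials satisfy $q_k(\Omega+\overline\Omega)>0$ for all large $k$.
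\end{enumerate}
Then no smoothly embedded oriented surface homologous to $C$ has smaller genus than $C$.
\end{theorem}

Our aim is to prove this as simply as we can. What the argument gives is the following.

\begin{theorem}\label{thm:main}
Let $(X,\omega)$ be a compact K\"ahler surface with $b_1(X)=0$ and canonical class $K$. Let $\Sigma\subset X$ be a smoothly embedded, closed, connected, oriented surface of genus $g$, with $\Sigma\cdot\Sigma>0$ and $\int_\Sigma\omega>0$. Then
\begin{equation}\label{eq:adj}
2g-2\ \ge\ \Sigma\cdot\Sigma+K\cdot\Sigma .
\end{equation}
\end{theorem}

Theorem~\ref{thm:K} follows at once. A surface homologous to $C$ can be made connected by tubes, without changing its class or its total genus. It then satisfies the hypotheses of Theorem~\ref{thm:main}, and the right side of \eqref{eq:adj} is $2g(C)-2$ by the adjunction formula. Hypothesis (c) plays no part, so $\CP^2$ is included.

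The proof has two halves. In the first, a solution of the Seiberg--Witten equations, perturbed by a closed $2$-form $\tau$, gives the inequality
\begin{equation}\label{eq:key}
(\pi K+[\tau])^2\ \le\ \int_X\Bigl(|\tau|-\frac{s}{4\sqrt2}\Bigr)^2 d\mu ,
\end{equation}
where $s$ is the scalar curvature. Because $\Sigma\cdot\Sigma>0$, the Thom space of the normal bundle of $\Sigma$ has a K\"ahler metric with one conical point, just as $\CP^2$ is the Thom space of the normal bundle of a line. We put a copy of this metric of size $R$ around $\Sigma$, keep the rest of $X$ bounded, and let $\tau$ be its K\"ahler form, cut off. The terms of order $R^2$ in \eqref{eq:key} cancel, and the terms of order $R$ are exactly \eqref{eq:adj}. In the second half we produce the solution, by deformation from a constant solution for the K\"ahler metric of $X$.

The statement of Theorem~\ref{thm:main} is not new. After Kronheimer and Mrowka's proof for $\CP^2$ \cite{KM}, the conjecture was proved for curves of nonnegative square by those authors and by Morgan, Szab\'o and Taubes \cite{MST}, and in general by Ozsv\'ath and Szab\'o \cite{OS}. We know of no established proof of Theorem~\ref{thm:K} that avoids gauge theory and Floer theory. The trisection argument of \cite{LC1} is retracted in its corrigendum, and \cite{LC2} follows the same path. Krushkal's recent elementary argument \cite{Kru} concerns surfaces in the $4$-ball.

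The simplest earlier proof known to us combines \cite{KM} with Witten's calculation \cite{W}; see \cite{K2,M} for accounts. It has three stages, and each is removed or shortened here.
\begin{enumerate}
\item[(i)] One constructs the Seiberg--Witten invariant, using slices for the gauge group, unique continuation, the Sard--Smale theorem and the index theorem. We use none of these. What remains is a parity argument based on the ordinary Sard theorem (Lemma~\ref{lem:cont}), applied along one straight line of metrics and perturbations.
\item[(ii)] One shows that a K\"ahler surface has a unique solution, and then that this solution is nondegenerate. Here both facts are read off from the single inequality \eqref{eq:coercive}.
\item[(iii)] One blows up until the normal bundle of $\Sigma$ is trivial, gives $\Sigma$ constant curvature, and estimates solutions on a long cylinder $\Sigma\times S^1\times[0,T]$. Spheres, and the chambers that occur when $b^+=1$, need further discussion. Here all of this is replaced by integrating the explicit function \eqref{eq:s}, and there are no separate cases.
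\end{enumerate}

Much is borrowed. The equations and the pointwise bound on the spinor are from \cite{W,KM}. Inequality \eqref{eq:key} is a variant of LeBrun's scalar curvature estimates for the perturbed equations \cite{L2}, and the observation that a class of positive square excludes reducible solutions for all metrics is in \cite{L1}. The constant solution and the large perturbation that isolates it come from \cite{T,L1}. Finite-dimensional perturbations like those in Lemma~\ref{lem:cont} are used in \cite{B,R}, and the metric is an instance of Calabi's ansatz \cite{C}. Strle \cite{S} also avoids blowing up, when $b^+=1$, by means of moduli spaces on the complement of $\Sigma$ with a cylindrical end. The step we have not found elsewhere is the derivation of \eqref{eq:adj} by testing \eqref{eq:key} on the Thom space.

Section~2 contains the first half of the proof and Section~3 the second. We quote only textbook material: spin geometry, Hodge theory, linear elliptic estimates, the implicit function theorem and Sard's theorem. No result about the Seiberg--Witten equations is assumed.

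\section{Obstructions to lowering the genus}

Let $X$ be a closed, oriented Riemannian $4$-manifold with a spin$^c$ structure. Write $S^\pm$ for the spinor bundles and put $K=-c_1(S^+)$. Fix a unitary connection on $\det S^+$, with curvature $2i\theta$, so that $\theta$ is a real closed $2$-form in the class $\pi K$. Together with the Levi-Civita connection it determines a connection $\nabla$ on $S^\pm$. For a real $1$-form $a$, let $\nabla_a=\nabla+ia$, and let $D_a\colon\Gamma(S^+)\to\Gamma(S^-)$ be its Dirac operator.

Any other metric is related to the given one by a unique positive self-adjoint automorphism of $TX$, which depends smoothly on the metric. We use it to identify the Clifford algebras and the bundles $\Lambda^+$ of self-dual forms. Thus $S^\pm$ and $\theta$ are the same for all metrics.

We normalize $2$-forms by $\beta\wedge\beta=(|\beta^+|^2-|\beta^-|^2)\,d\mu$. Clifford multiplication $\beta\mapsto i\beta\,\cdot$ identifies $\Lambda^+$ with the traceless Hermitian endomorphisms of $S^+$, and $i\beta\,\cdot$ has eigenvalues $\pm\sqrt2\,|\beta|$. For $\phi\in S^+$, let $q(\phi)\in\Lambda^+$ correspond to $2\phi\phi^*-|\phi|^2$. Taking traces gives
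\begin{equation}\label{eq:q}
\langle i\beta\cdot\phi,\phi\rangle=2\langle\beta,q(\phi)\rangle,
\qquad
\langle q(\phi),q(\psi)\rangle=|\langle\phi,\psi\rangle|^2-\tfrac12|\phi|^2|\psi|^2 .
\end{equation}
In particular $|\phi|^2=\sqrt2\,|q(\phi)|$. The Lichnerowicz formula \cite[Appendix D]{LM} reads
\begin{equation}\label{eq:lich}
D_a^*D_a\phi=\nabla_a^*\nabla_a\phi+\tfrac14s\,\phi+i(\theta+da)^+\cdot\phi .
\end{equation}

Given a real closed $2$-form $\gamma$, we consider the Seiberg--Witten equations in the form
\begin{equation}\label{eq:SW}
(\gamma+da)^+=q(\phi),\qquad D_a\phi=0 .
\end{equation}

\begin{lemma}\label{lem:est}
Put $w=|\gamma-\theta|-s/(4\sqrt2)$. If $(a,\phi)$ is a smooth solution of \eqref{eq:SW}, then
\[
\max|q(\phi)|\le\max|w|
\qquad\text{and}\qquad
[\gamma]^2\le\int_Xw^2\,d\mu .
\]
\end{lemma}

\begin{proof}
Write $q=q(\phi)$, so that $(\theta+da)^+=q-(\gamma-\theta)^+$. Pairing \eqref{eq:lich} with $\phi$ and using \eqref{eq:q}, we get
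\[
0=\tfrac12d^*d|\phi|^2+|\nabla_a\phi|^2+\tfrac14s|\phi|^2+2\langle q-(\gamma-\theta)^+,q\rangle
\ \ge\ \tfrac12d^*d|\phi|^2+2|q|\,(|q|-w).
\]
At a maximum of $|\phi|$ we have $d^*d|\phi|^2\ge0$, which gives the first bound. Integrating instead gives $\int|q|^2\le\int|q|\,w$, and so $\int|q|^2\le\int w^2$. Finally,
\[
[\gamma]^2=\int(\gamma+da)\wedge(\gamma+da)\le\int|(\gamma+da)^+|^2=\int|q|^2 .\qedhere
\]
\end{proof}

For $\gamma=\theta+\tau$ the second bound is \eqref{eq:key}. We now choose the metric and the form $\tau$.

\begin{proposition}\label{prop:genus}
Let $\Sigma\subset X$ be a closed, connected, oriented embedded surface of genus $g$, with dual class $\sigma$ and with $n=\Sigma\cdot\Sigma>0$. Suppose that, for all large $R$, the equations \eqref{eq:SW} have a smooth solution for every metric and every closed form $\gamma$ in the class $\pi K+2\pi R\sigma$. Then $2g-2\ge n+K\cdot\Sigma$.
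\end{proposition}

\begin{proof}
Identify a neighborhood $N$ of $\Sigma$ with the open unit disc bundle of its normal bundle, and let $r$ be the radius. Give $\Sigma$ any metric $h_\Sigma$ of area $2\pi n$, with area form $dA$ and scalar curvature $s_\Sigma$. Since $dA/2\pi$ represents the Euler class, the normal bundle has a connection whose angular form $-\alpha$ satisfies $d\alpha=dA$. Here $\alpha$ is a $1$-form on $N\setminus\Sigma$, with integral $-2\pi$ around each positively oriented circle in a fiber.

For $R\ge3$ choose a smooth function $x=x(r)$, with $dx/dr<0$ for $r>0$, such that $x=R-r^2/2$ near $r=0$ and $x=4(1-r)$ for $r\ge\frac12$. On $N\setminus\Sigma$ define the metric
\[
k_R=x\,h_\Sigma+\frac{dx^2}{P}+P\alpha^2,
\qquad P=2x\Bigl(1-\frac xR\Bigr).
\]
(For a round sphere with $n=1$, this is a Fubini--Study metric.) Near $\Sigma$ the last two terms equal
\[
dr^2+r^2\alpha^2+\frac{(r\,dr)^2}{2x}-\frac{(r^2\alpha)^2}{2R}.
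\]
The forms $r\,dr$ and $r^2\alpha$ are smooth on $N$. Hence $k_R$ extends to a smooth metric on $N$, and $d(x\alpha)$ extends to a smooth closed form.

Let $U=\{r\le\frac12\}=\{2\le x\le R\}$. Fix a metric $h$ on $X$, and a cut-off function $\chi(r)$ with values in $[0,1]$, equal to $1$ on $U$ and compactly supported in $N$. Put
\[
h_R=\chi k_R+(1-\chi)h,\qquad \tau=d(\chi x\alpha).
\]
The integral of $\tau$ over a fiber of $N$ is $2\pi R$, so $[\tau]=2\pi R\sigma$. On the closure of $X\setminus U$, the form $\tau$ is independent of $R$, and $h_R$ converges smoothly to a metric as $R\to\infty$. This region therefore contributes $O(1)$ to each integral below.

On $U$ we have $\tau=dx\wedge\alpha+x\,dA$. This is the sum of the unit area forms of two orthogonal planes, and their product $d\mu=x\,dx\wedge\alpha\wedge dA$ is positively oriented. So $|\tau|=\sqrt2$ and $\tau\wedge\tau=2\,d\mu$ on $U$. The scalar curvature there is
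\begin{equation}\label{eq:s}
s=\frac{s_\Sigma-(xP)''}{x}=\frac{s_\Sigma-4}{x}+\frac{12}{R},
\end{equation}
where primes denote $d/dx$. To check this, note that a level set of $x$ is a circle bundle of scalar curvature $s_Y=s_\Sigma/x-P/(2x^2)$. Its unit normal is $\nu=\sqrt P\,\partial_x$, and its principal curvatures $\lambda_j$ are $\sqrt P/(2x)$, twice, and $P'/(2\sqrt P)$. With $H=\sum\lambda_j$, the standard formula $s=s_Y-2\nu(H)-H^2-\sum\lambda_j^2$ for parallel hypersurfaces gives $s=s_\Sigma/x-2P'/x-P''$, as claimed.

By \eqref{eq:s} and the Gauss--Bonnet theorem,
\[
\int_Us\,d\mu=2\pi\int_2^R\!\!\int_\Sigma\Bigl(s_\Sigma-4+\frac{12x}{R}\Bigr)dA\,dx
=8\pi^2R\,(2-2g+n)+O(1).
\]
Also $|s|\le\mathrm{const}/x$ on $U$, so $\int_Us^2\,d\mu=O(\log R)$.

Now apply Lemma~\ref{lem:est} to the metric $h_R$ and the form $\gamma=\theta+\tau$. The two sides of \eqref{eq:key} are
\[
\int_U2\,d\mu+4\pi^2R\;K\cdot\Sigma+O(1)
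\qquad\text{and}\qquad
\int_U\Bigl(2-\frac s2+\frac{s^2}{32}\Bigr)d\mu+O(1).
\]
Therefore
\[
4\pi^2R\;K\cdot\Sigma\ \le\ -4\pi^2R\,(2-2g+n)+O(\log R).
\]
Divide by $4\pi^2R$ and let $R\to\infty$.
\end{proof}

\section{The complex case}

Now let $(X,\omega)$ be a compact K\"ahler surface with $b_1(X)=0$, and let $h_0$ be its K\"ahler metric. We use the canonical spin$^c$ structure,
\[
S^+=\Lambda^{0,0}\oplus\Lambda^{0,2},\qquad S^-=\Lambda^{0,1},
\]
with the Chern connection on $\det S^+$. Then $K$ is the canonical class. For the metric $h_0$ the following facts are standard \cite[Chapter 7]{M}. The Dirac operator $D=D_0$ is $\sqrt2(\bar\partial+\bar\partial^*)$. The unit section $u=1$ of $\Lambda^{0,0}$ is parallel, and $i\omega\cdot u=2u$, so that $q(u)=\omega/2$. By Hodge theory, $D$ has complex index $1+p_g$, while $b^+=1+2p_g$.

\begin{proposition}\label{prop:exist}
Let $\gamma$ be a real closed $2$-form with $[\gamma]^2>0$ and $[\gamma]\cdot[\omega]>0$. Then \eqref{eq:SW} has a smooth solution for every Riemannian metric on $X$.
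\end{proposition}

If $\Sigma\cdot\Sigma>0$ and $\int_\Sigma\omega>0$, then the class $\pi K+2\pi R\sigma$ satisfies both conditions for large $R$. So Theorem~\ref{thm:main} follows from Propositions \ref{prop:genus} and~\ref{prop:exist}.

The existence proof rests on the fact that a compact $1$-manifold cannot have exactly one boundary point. We use this in the following form. Let $E=E'\oplus E''$ and $F=F'\oplus F''$ be Banach spaces, with $E',F'$ real and $E'',F''$ complex. Let the circle act trivially on the first summands and by scalars on the second.

\begin{lemma}\label{lem:cont}
Let $f\colon[0,1]\times E\to F$ be smooth. Suppose that each $f_t$ is equivariant, and that its derivative is everywhere Fredholm of real index $1$. Suppose also that
\begin{enumerate}
\item[(a)] $Z=f^{-1}(0)$ is compact and disjoint from $[0,1]\times E'$;
\item[(b)] $f_0^{-1}(0)$ is a single orbit, along which $df_0$ is surjective.
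\end{enumerate}
Then $f_1$ has a zero.
\end{lemma}

\begin{proof}
Consider the equivariant maps $p(a,\phi)=(v,T\phi)$ from $E$ to $F$, where $v\in F'$ and $T$ is bounded, complex-linear and of finite rank. At any point with $\phi\ne0$, their values fill $F$. The cokernels of $df_t$ are finite-dimensional, surjectivity is an open condition, and $Z$ is compact. So there is a finite-dimensional real vector space $\mathcal P$ of such maps for which
\[
G(t,e,p)=f_t(e)+p(e)
\]
has surjective derivative in $(e,p)\in E\times\mathcal P$ at every point of $Z\times\{0\}$.

Let $W$ be the set of zeros of $G$ at which this derivative is surjective and $\phi\neq0$. By the implicit function theorem, $W$ is a manifold of dimension $\dim\mathcal P+2$, with boundary where $t$ is $0$ or $1$. The circle acts freely on it, so $M=W/S^1$ is a manifold of dimension $\dim\mathcal P+1$. The projection $\Pi\colon M\to\mathcal P$ has the compact fiber $\Pi^{-1}(0)=Z/S^1$. Choose a compact neighborhood $B$ of this fiber in $M$.

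Suppose that $f_1$ has no zero. By (b), the fiber $\Pi^{-1}(0)$ then meets $\partial M$ in just one point, and $\Pi|_{\partial M}$ is a local diffeomorphism there. By compactness, for all small $p$ the fiber $\Pi^{-1}(p)$ misses the frontier of $B$ in $M$ and meets $B\cap\partial M$ in just one point, transversely. By Sard's theorem we may take $p$ to be a regular value of $\Pi$ on the interior of $B$. Then $B\cap\Pi^{-1}(p)$ is a compact $1$-manifold with one boundary point, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let $h_1$ be the given metric. Put $\phi_0=\rho u$, where $\rho$ is a large positive constant to be fixed below, and let
\[
\gamma_0=q(\phi_0)=\tfrac12\rho^2\omega,\qquad
\gamma_t=(1-t)\gamma_0+t\gamma,\qquad
h_t=(1-t)h_0+th_1 .
\]
The hypotheses on $\gamma$ give $[\gamma_t]^2>0$ for all $t\in[0,1]$.

We work in the Sobolev space $L^5_1$, which is an algebra and embeds compactly in $C^0$. Let $E'$ be the space of $L^5_1$ real $1$-forms with $d^*a=0$, where $d^*$ is always formed with $h_0$. Let $E''=L^5_1(S^+)$, $F'=L^5(\Lambda^+)$ and $F''=L^5(S^-)$. Using the metric $h_t$, define
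\[
f_t(a,\phi)=\bigl((\gamma_t+da)^+-q(\phi),\ D_a\phi\bigr)
=\bigl(d^+a,\ D\phi\bigr)+\bigl(\gamma_t^+-q(\phi),\ ia\cdot\phi\bigr).
\]
This map is smooth and equivariant. We check the other hypotheses of Lemma~\ref{lem:cont}.

\smallskip
\emph{The index.} The operator $(d^*,d^+)$ is elliptic for every $t$. Indeed, a decomposable form $\xi\wedge a$ has square zero, so it vanishes if its self-dual part does; and if $a$ is also $h_0$-orthogonal to $\xi\neq0$, then $a=0$. Hence $d^+\colon E'\to F'$ is Fredholm. It is injective, since $d^+a=0$ implies $da=0$ by Stokes' theorem, and $b_1=0$. At $t=0$ its cokernel has dimension $b^+$. So $(d^+,D)$ has real index $2(1+p_g)-(1+2p_g)=1$, at $t=0$ and hence for all $t$. The rest of $f_t$ has compact derivative, so $df_t$ also has index $1$.

\smallskip
\emph{Condition \textup{(a)}.} If $f_t(a,0)=0$, then $\gamma_t+da$ is anti-self-dual, contrary to $[\gamma_t]^2>0$. So $\phi\ne0$ on $Z$.

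Every zero of $f_t$ is smooth. For if $(a,\phi)\in L^5_k$ with $k\ge1$, then the quadratic terms lie in $L^5_k$, and elliptic regularity gives $(a,\phi)\in L^5_{k+1}$. Thus Lemma~\ref{lem:est} applies, and bounds $\phi$ in $C^0$ uniformly on $Z$. The first equation now bounds $d^+a$ in $C^0$. The operators $d^+\colon E'\to F'$ are injective, Fredholm and continuous in $t$, so $a$ is bounded in $L^5_1$, and hence in $C^0$. The equation $D\phi=-ia\cdot\phi$ then bounds $\phi$ in $L^5_1$.

It follows that any sequence in $Z$ has a subsequence along which $t$ converges and $(a,\phi)$ converges in $C^0$. By the equations and the $L^5_1$ bound, $(d^+a,D\phi)$ converges in $L^5$, the operators being taken at the limiting value of $t$. The elliptic estimate gives convergence in $L^5_1$. So $Z$ is compact.

\smallskip
\emph{Condition \textup{(b)}.} Take $t=0$, and write $\|\cdot\|$ for the $L^2$ norm. Let $V=\frac14s+i\theta^+\cdot$, a Hermitian endomorphism of $S^+$. For smooth $(a,\phi)$, formulas \eqref{eq:q} and \eqref{eq:lich} give
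\[
\|D_a\phi\|^2=\|\nabla_a\phi\|^2+\int\langle V\phi,\phi\rangle+2\int\langle d^+a,q(\phi)\rangle .
\]
Since $q(\phi_0)$ is closed and self-dual, it is $L^2$-orthogonal to $d^+a$, and so
\[
\|d^+a+q(\phi_0)-q(\phi)\|^2=\|d^+a\|^2+\|q(\phi)-q(\phi_0)\|^2-2\int\langle d^+a,q(\phi)\rangle .
\]
The last terms cancel when we add these identities. Let $\phi^\perp$ be the component of $\phi$ pointwise orthogonal to $u$. By \eqref{eq:q},
\[
|q(\phi)-q(\phi_0)|^2=\tfrac12\bigl(|\phi|^2-\rho^2\bigr)^2+2\rho^2|\phi^\perp|^2 .
\]
As $u$ is parallel, \eqref{eq:lich} shows that $Vu=0$. Hence $\langle V\phi,\phi\rangle\ge-c\,|\phi^\perp|^2$, for a constant $c\geq0$ depending only on $h_0$. Fix $\rho$ with $2\rho^2\ge c+1$. Then
\begin{equation}\label{eq:coercive}
\|f_0(a,\phi)\|^2\ \ge\ \|d^+a\|^2+\|\nabla_a\phi\|^2+\|\phi^\perp\|^2+\tfrac12\bigl\||\phi|^2-\rho^2\bigr\|^2 .
\end{equation}

The pair $(0,\phi_0)$ is a zero of $f_0$. Conversely, at any zero, \eqref{eq:coercive} shows that $a=0$ and that $\phi$ is a constant multiple of $u$ of length $\rho$. So $f_0^{-1}(0)$ is the orbit of $(0,\phi_0)$.

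Let $(a,\psi)$ lie in the kernel of $df_0$ at $(0,\phi_0)$; it is smooth by elliptic regularity. Apply \eqref{eq:coercive} to $(\epsilon a,\phi_0+\epsilon\psi)$. The left side is $O(\epsilon^4)$, so the terms of order $\epsilon^2$ on the right vanish:
\[
d^+a=0,\qquad \nabla\psi+ia\otimes\phi_0=0,\qquad \psi^\perp=0,\qquad \operatorname{Re}\langle\psi,\phi_0\rangle=0 .
\]
Thus $a=0$, and $\psi$ is a constant real multiple of $i\phi_0$. The kernel has dimension at most $1$ and the index is $1$, so $df_0$ is surjective at $(0,\phi_0)$. By equivariance it is surjective along the whole orbit.

\smallskip
Lemma~\ref{lem:cont} now provides a zero of $f_1$, which is the required smooth solution. This completes the proof of Proposition~\ref{prop:exist}, and with it the proofs of Theorems \ref{thm:main} and~\ref{thm:K}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B} R. Brussee, \emph{The canonical class and the $C^\infty$ properties of K\"ahler surfaces}, New York J. Math. \textbf{2} (1996), 103--146.

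\bibitem{C} E. Calabi, \emph{Extremal K\"ahler metrics}, Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982, 259--290.

\bibitem{K1} P. B. Kronheimer, \emph{The genus-minimizing property of algebraic curves}, Bull. Amer. Math. Soc. \textbf{29} (1993), 63--69.

\bibitem{K2} P. B. Kronheimer, \emph{Embedded surfaces and gauge theory in three and four dimensions}, Surveys in Differential Geometry III, International Press, 1998, 243--298.

\bibitem{KM} P. B. Kronheimer and T. S. Mrowka, \emph{The genus of embedded surfaces in the projective plane}, Math. Res. Lett. \textbf{1} (1994), 797--808.

\bibitem{Kru} V. Krushkal, \emph{Surface projections and the Milnor conjecture}, arXiv:2612.49896.

\bibitem{LC1} P. Lambert-Cole, \emph{Bridge trisections in $\CP^2$ and the Thom conjecture (with Corrigendum)}, arXiv:1807.10131.

\bibitem{LC2} P. Lambert-Cole, \emph{Symplectic trisections and the adjunction inequality}, arXiv:2009.11263.

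\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton Univ. Press, 1989.

\bibitem{L1} C. LeBrun, \emph{On the scalar curvature of complex surfaces}, Geom. Funct. Anal. \textbf{5} (1995), 619--628.

\bibitem{L2} C. LeBrun, \emph{Yamabe constants and the perturbed Seiberg--Witten equations}, Comm. Anal. Geom. \textbf{5} (1997), 535--553.

\bibitem{M} J. W. Morgan, \emph{The Seiberg--Witten equations and applications to the topology of smooth four-manifolds}, Princeton Univ. Press, 1996.

\bibitem{MST} J. W. Morgan, Z. Szab\'o and C. H. Taubes, \emph{A product formula for the Seiberg--Witten invariants and the generalized Thom conjecture}, J. Differential Geom. \textbf{44} (1996), 706--788.

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, \emph{The symplectic Thom conjecture}, Ann. of Math. \textbf{151} (2000), 93--124.

\bibitem{R} Y. Ruan, \emph{Virtual neighborhoods and the monopole equations}, Topics in Symplectic $4$-Manifolds (Irvine, 1996), International Press, 1998.

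\bibitem{S} S. Strle, \emph{Bounds on genus and geometric intersections from cylindrical end moduli spaces}, J. Differential Geom. \textbf{65} (2003), 469--511.

\bibitem{T} C. H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. \textbf{1} (1994), 809--822.

\bibitem{W} E. Witten, \emph{Monopoles and four-manifolds}, Math. Res. Lett. \textbf{1} (1994), 769--796.

\end{thebibliography}

\end{document}
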